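\documentclass[oneside,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}

\title{A short proof that ants find geodesics\\ on series-parallel graphs and on the losange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the ant process of Kious, Mailler and Schapira, random walkers travel one at a time from a nest to a source of food, and each of them reinforces a path extracted from its trajectory. These authors proved that the normalised edge weights converge to a limit whose support is the union of the geodesics in two cases: for the loop-erased rule on series-parallel graphs, and for the geodesic rule on the five-edge losange graph.

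We give short and self-contained proofs of both theorems, based on one elementary martingale estimate. On a series-parallel graph, the estimate shows that the product of the weights along a path from the nest to the food has the same order of magnitude for all paths. On the losange, it is combined with a single inequality, which also holds for the loop-erased rule. The same estimate shows that the theorem on series-parallel graphs does not extend to all finite graphs.
\end{abstract}

\section{Introduction and main results}

\subsection{Background and motivation}
The ant process was introduced by Kious, Mailler and Schapira~\cite{KMS} to explain how pheromone trails can lead a colony to the shortest routes between its nest and its food. Each ant performs a random walk on a weighted graph until it finds the food. It then returns along a self-avoiding path made of edges that it has explored, and adds one unit of weight to each edge of that path.

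The two main theorems of~\cite{KMS} say that the colony asymptotically uses all the geodesics and no other route, on series-parallel graphs and on the losange graph respectively. The first is proved there by induction on the graph. This requires a generalisation of the model, quantitative bounds on effective conductances, and couplings with a family of urns analysed through Rubin's embedding. The proof of the second is longer. It uses stochastic approximation, and ends with a bootstrap on growth exponents which shows that neither geodesic is abandoned.

Our purpose is to prove both theorems in full without these tools. The idea is to follow the \emph{logarithms} of the weights. Up to a summable error, the drift of the logarithm of a weight is the probability that the edge is reinforced, divided by its weight. On a series-parallel graph this ratio is a difference of potentials, so its sum along a path from the nest to the food does not depend on the path. On the losange, we apply the same idea to the number of ants that have chosen a given geodesic.

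\subsection{Definition of the model and statement of the main results}
Let $\G=(V,E)$ be a finite connected graph, possibly with multiple edges, with two distinct marked vertices $N$ and $F$. By a \emph{path} we always mean a self-avoiding path from $N$ to $F$. We write $\Gamma$ for the set of paths and $|\gamma|$ for the number of edges of $\gamma\in\Gamma$. A \emph{geodesic} is a path of minimal length.

Initially, $W_e(0)=1$ for all $e\in E$. Given the history $\F_n$ of the first $n$ ants, ant number $n+1$ starts at $N$ and walks until it hits $F$, leaving each vertex by an incident edge $e$ chosen with probability proportional to $W_e(n)$. A path $\gamma_{n+1}$ is then selected by one of two rules.
\begin{itemize}
\item In the \emph{loop-erased} ant process, one goes back from $F$ to $N$, leaving each vertex by the edge through which the ant first entered it. This is the loop-erasure of the time-reversed trajectory.
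\item In the \emph{uniform-geodesic} ant process, one picks uniformly among the shortest of the paths that consist of edges crossed by the ant.
\end{itemize}
Finally, $W_e(n+1)=W_e(n)+\mathbf 1_{e\in\gamma_{n+1}}$. If $K_\gamma(n)$ is the number of $m\in\{1,\dots,n\}$ such that $\gamma_m=\gamma$, then
\begin{equation}\label{eq:counts}
W_e(n)=1+\sum_{\gamma\ni e}K_\gamma(n)
\qquad\text{and}\qquad
\sum_{\gamma\in\Gamma}K_\gamma(n)=n.
\end{equation}

\begin{definition}
The \emph{series-parallel} graphs form the smallest family of graphs with a source and a sink that contains the single edge and is closed under two operations: composition in series (the sink of one graph is glued to the source of the other) and in parallel (source is glued to source, and sink to sink).
\end{definition}

Our first aim is a new proof of the following result.

\begin{theorem}[{\cite[Theorem~1.3]{KMS}}]\label{th:SP}
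Consider the loop-erased ant process on a series-parallel graph with source $N$ and sink $F$. Almost surely, for every $e\in E$, the limit
\[\chi_e=\lim_{n\to\infty}\frac{W_e(n)}{n}\]
exists, and it is non-zero if and only if $e$ lies on a geodesic.
\end{theorem}

\begin{figure}
\begin{center}
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.5pt}]
\node[v,label=above:$N$] (N) at (0,1.5) {};
\node[v,label=left:$L$] (L) at (-1,0) {};
\node[v,label=right:$R$] (R) at (1,0) {};
\node[v,label=below:$F$] (F) at (0,-1.5) {};
\draw (N) -- node[above left] {$1$} (L);
\draw (L) -- node[below left] {$2$} (F);
\draw (L) -- node[above] {$3$} (R);
\draw (N) -- node[above right] {$4$} (R);
\draw (R) -- node[below right] {$5$} (F);
\node[v,label=above:$N$] (n) at (6,1.5) {};
\node[v,label=left:$u_1$] (u1) at (5,0.6) {};
\node[v,label=left:$u_2$] (u2) at (5,-0.6) {};
\node[v,label=right:$v_1$] (v1) at (7,0.6) {};
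\node[v,label=right:$v_2$] (v2) at (7,-0.6) {};
\node[v,label=below:$F$] (f) at (6,-1.5) {};
\draw (n) -- (u1) -- (u2) -- (f) -- (v2) -- (v1) -- (n);
\draw (u1) -- node[below] {$e$} (v1);
\end{tikzpicture}
\end{center}
\caption{The losange graph (left) and the graph of Proposition~\ref{prop:hex} (right).}
\label{fig}
\end{figure}

The second result concerns the losange graph of Figure~\ref{fig}, which is not series-parallel. Its edges $NL$, $LF$, $LR$, $NR$, $RF$ are numbered from $1$ to $5$ in this order.

\begin{theorem}\label{th:losange}
Consider either the uniform-geodesic or the loop-erased ant process on the losange graph. Almost surely, there exists $\chi\in(0,1)$ such that, as $n\to\infty$,
\[\frac1n\big(W_1(n),\dots,W_5(n)\big)\to(\chi,\chi,0,1-\chi,1-\chi).\]
\end{theorem}

For the uniform-geodesic rule, this is~\cite[Theorem~1.4]{KMS}. The loop-erased case was left open in that paper, and our proof covers it at no extra cost.

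\subsection{Discussion}

{\bf Discussion on general graphs:}
Part~(1) of~\cite[Conjecture~1.1]{KMS} predicts that the conclusion of Theorem~\ref{th:SP} holds on every finite graph. Our proof uses the series-parallel assumption only once, to ensure that no two paths cross an edge in opposite directions. The following example shows that some assumption is needed, so that this part of the conjecture is false.

\begin{proposition}\label{prop:hex}
Let $\G$ consist of the two geodesics $Nu_1u_2F$ and $Nv_1v_2F$ and the edge $e=u_1v_1$ (see Figure~\ref{fig}). For the loop-erased ant process, with probability one, $(W_f(n)/n)_{f\in E}$ does not converge to a vector whose support is $E\setminus\{e\}$.
\end{proposition}

\medskip\noindent
{\bf Discussion on the ingredients of the proofs:}
The two preliminary lemmas are classical in substance, and we prove them for completeness. Lemma~\ref{lem:log} is a standard device for reinforced processes, used in particular by Tarr\`es~\cite{Tarres} for the vertex-reinforced random walk. Lemma~\ref{lem:ohm} is a form of Kirchhoff's description of the electric current, and its proof is the usual cycle-reversal argument (see~\cite[Chapters~2 and~4]{LP}).

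Sums of logarithms of conductances are a known tool for the deterministic \emph{Physarum} dynamics, in which edges are reinforced by the current they carry; see Miyaji and Ohnishi~\cite{MO}, Bonifaci, Mehlhorn and Varma~\cite{BMV}, and Bonifaci~\cite{Bonifaci}. Proposition~\ref{prop:products} is a stochastic counterpart of that idea. The argument by which we identify two limit points is the one that gives uniqueness in Birch's theorem on log-linear models~\cite{Birch}.

\medskip\noindent
{\bf Other work on ant processes:}
Kious, Mailler and Schapira~\cite{KMS2} showed that ants which reinforce their whole trace need not find the geodesics. Mailler and Varin~\cite{MV} analyse a model with two nests, using Theorem~\ref{th:SP} and the conductance bounds of~\cite{KMS} as inputs.

The closest work to the loop-erased case of Theorem~\ref{th:losange} is by Armfield and Mailler~\cite{AM}. They erase loops forwards in time, which gives a path with the same law (see~\cite[Chapter~4]{LP}). They prove that the ants find the shortest paths on every simple graph in which $N$ and $F$ are at distance two, and leave open the convergence of the normalised weights on this class of graphs. Theorem~\ref{th:losange} gives this convergence for the losange only.

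\bigskip\noindent
{\bf Plan of the paper:}
We prove Theorem~\ref{th:SP} in Section~\ref{sec:SP}, Theorem~\ref{th:losange} in Section~\ref{sec:losange}, and Proposition~\ref{prop:hex} in Section~\ref{sec:hex}. The three proofs share only Lemma~\ref{lem:log}.

\section{The loop-erased process on series-parallel graphs}\label{sec:SP}

\subsection{Two preliminary lemmas}

The first lemma needs no information on how fast the process grows.

\begin{lemma}\label{lem:log}
Let $(X_n)_{n\ge0}$ be adapted to $(\F_n)_{n\ge 0}$, with $X_0=x>0$ deterministic and $\xi_{n+1}:=X_{n+1}-X_n\in\{0,1\}$ for all $n$. Set $p_n=\P(\xi_{n+1}=1\mid\F_n)$. Then
\[\log X_n-\sum_{m=0}^{n-1}\frac{p_m}{X_m}\]
converges almost surely to a finite limit.
\end{lemma}

\begin{proof}
The process leaves each value at most once, so
\[\sum_{m\ge0}\frac{\xi_{m+1}}{X_m^2}\le S:=\sum_{k\ge0}\frac1{(x+k)^2}<\infty.\]
The quantity in the statement equals
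\[\log x+\sum_{m=0}^{n-1}\frac{\xi_{m+1}-p_m}{X_m}
-\sum_{m=0}^{n-1}\bigg(\frac{\xi_{m+1}}{X_m}-\log\Big(1+\frac{\xi_{m+1}}{X_m}\Big)\bigg).\]
The first sum is a martingale whose second moment is at most $\E\sum_m p_m/X_m^2=\E\sum_m\xi_{m+1}/X_m^2\le S$, so it converges almost surely. The second sum converges because $0\le u-\log(1+u)\le u^2$ for $u\ge0$.
\end{proof}

The second lemma concerns a single ant.

\begin{lemma}\label{lem:ohm}
Give the edges of a series-parallel graph positive weights $(w_e)_{e\in E}$, and let $p_e$ be the probability that the path selected by the loop-erased rule contains $e$. Then $\sum_{e\in\gamma}p_e/w_e$ has the same value for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
The edges can be oriented so that every path crosses each of its edges forwards. Indeed, this is true for a single edge, and both operations preserve it: a path in a parallel composition is a path of one component, and a path in a series composition is a path of the first component followed by a path of the second.

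Fix an edge $e$, oriented from $x$ to $y$. Let $J_e$ be the number of forward crossings of $e$ by the ant, minus the number of backward crossings. It is integrable, since the hitting time of $F$ is. For a vertex $u$, let $v(u)$ be the expected number of steps that the ant takes from $u$, divided by the total weight of the edges at $u$. Then $v(F)=0$ and, by the Markov property,
\[\E J_e=w_e\big(v(x)-v(y)\big).\]

We claim that $\E J_e=p_e$. Let $\gamma$ be a path, with vertices $N=x_0,\dots,x_k=F$ and edges $e_1,\dots,e_k$. It is selected if and only if, for each $j\ge1$, the ant first enters $x_j$ through $e_j$. The trajectories with this property are exactly the concatenations
\[\ell_0\,e_1\,\ell_1\,e_2\cdots\ell_{k-1}\,e_k,\]
where $\ell_j$ is a possibly empty walk from $x_j$ to $x_j$ that avoids $x_{j+1},\dots,x_k$, and this decomposition is unique. Reversing all the $\ell_j$ is thus an involution of this set of trajectories. It preserves probabilities, because it changes neither the number of crossings of any edge nor the number of steps taken from any vertex. It also changes the sign of $J_e-\mathbf 1_{e\in\gamma}$, which is the contribution of the $\ell_j$ to $J_e$. Hence, given that $\gamma$ is selected, $J_e$ has mean $\mathbf 1_{e\in\gamma}$, and the claim follows.

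Therefore $p_e/w_e=v(x)-v(y)$, and along any path these differences add up to $v(N)$.
\end{proof}

\subsection{Products of weights along paths}
For $\gamma\in\Gamma$, set $\Pi_\gamma(n)=\prod_{e\in\gamma}W_e(n)$.

\begin{proposition}\label{prop:products}
In the setting of Theorem~\ref{th:SP}, almost surely, for all $\gamma,\gamma'\in\Gamma$, the ratio $\Pi_\gamma(n)/\Pi_{\gamma'}(n)$ converges to a limit in $(0,\infty)$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:log} to $(W_e(n))_{n\ge0}$ and sum over $e\in\gamma$. This shows that
\[\log\Pi_\gamma(n)-\sum_{m=0}^{n-1}\sum_{e\in\gamma}\frac{\P(e\in\gamma_{m+1}\mid\F_m)}{W_e(m)}\]
converges almost surely to a finite limit. By Lemma~\ref{lem:ohm}, the double sum is the same for $\gamma$ and $\gamma'$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:SP}}
Fix a realisation for which the conclusion of Proposition~\ref{prop:products} holds; the rest of the argument is deterministic. Let $\Gamma_0$ be the set of geodesics, $h$ their common length, and $E_0$ the set of edges that lie on a geodesic.

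\medskip
{\bf Step 1: orders of magnitude.}
A geodesic satisfies $\Pi_\gamma(n)\le(n+1)^h$. On the other hand, at each time $n$, some path $\gamma$ has $K_\gamma(n)\ge n/|\Gamma|$. This path has at least $h$ edges and all weights are at least~$1$, so it satisfies $\Pi_\gamma(n)\ge(n/|\Gamma|)^h$. Since the ratios of the products are bounded, there are $c,C\in(0,\infty)$ such that
\[c\,n^h\le\Pi_\gamma(n)\le C\,n^h\qquad\text{for all }\gamma\in\Gamma\text{ and }n\ge1.\]
Every weight is at most $n+1$, and $K_\gamma(n)^{|\gamma|}\le\Pi_\gamma(n)$ by~\eqref{eq:counts}. It follows that
\begin{equation}\label{eq:orders}
W_e(n)\ge\frac{c\,n^h}{(n+1)^{h-1}}\quad\text{for }e\in E_0,
\qquad\text{and}\qquad
K_\gamma(n)=\mathcal O\big(n^{h/|\gamma|}\big)=o(n)\quad\text{for }\gamma\notin\Gamma_0.
\end{equation}

\medskip
{\bf Step 2: convergence.}
Let $\chi$ be a limit point of the bounded sequence $(W_e(n)/n)_{e\in E}$. Along a further subsequence, each $K_\gamma(n)/n$ has a limit $\lambda_\gamma$. By~\eqref{eq:counts} and~\eqref{eq:orders},
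\[\chi_e=\sum_{\gamma\in\Gamma_0:\,\gamma\ni e}\lambda_\gamma,
\qquad \sum_{\gamma\in\Gamma_0}\lambda_\gamma=1,
\qquad\text{and}\qquad \chi_e>0\iff e\in E_0.\]
It remains to show that any other limit point $\tilde\chi$, with coefficients $\tilde\lambda$, is equal to $\chi$. Two geodesics $\gamma$ and $\gamma'$ have the same length, so
\[\frac{\prod_{e\in\gamma}\chi_e}{\prod_{e\in\gamma'}\chi_e}
=\lim_{n\to\infty}\frac{\Pi_\gamma(n)}{\Pi_{\gamma'}(n)}
=\frac{\prod_{e\in\gamma}\tilde\chi_e}{\prod_{e\in\gamma'}\tilde\chi_e}.\]
Thus $\kappa:=\sum_{e\in\gamma}(\log\chi_e-\log\tilde\chi_e)$ does not depend on $\gamma\in\Gamma_0$, and
\[\sum_{e\in E_0}(\chi_e-\tilde\chi_e)(\log\chi_e-\log\tilde\chi_e)
=\sum_{\gamma\in\Gamma_0}(\lambda_\gamma-\tilde\lambda_\gamma)\,\kappa=0.\]
Each term on the left is non-negative, and vanishes only if $\chi_e=\tilde\chi_e$. Hence $\chi=\tilde\chi$. \qed

\begin{remark}
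The asymptotics of the effective conductance $\mathcal C(n)$ between $N$ and $F$ \cite[Theorem~2.3]{KMS} also follow. By Dirichlet's principle, $\mathcal C(n)$ is the minimum of $\sum_{e=xy}W_e(n)(f(x)-f(y))^2$ over the functions $f$ with $f(N)=0$ and $f(F)=1$. The Cauchy--Schwarz inequality along each geodesic, and the test function $f=\mathrm{dist}(N,\cdot)/h$, give
\[\frac1h\sum_{\gamma\in\Gamma_0}K_\gamma(n)\le\mathcal C(n)\le\frac1{h^2}\sum_{e\in E}W_e(n).\]
By~\eqref{eq:counts} and~\eqref{eq:orders}, both bounds are $n/h+\mathcal O(n^{h/(h+1)})$.
\end{remark}

\section{The two ant processes on the losange graph}\label{sec:losange}
The losange has four paths, which we name by their edges: $12$, $45$, $135$ and $432$. We work with their frequencies
\[(a_n,b_n,c_n,d_n)=\frac1{n+2}\Big(K_{12}(n)+\tfrac12,\ K_{45}(n)+\tfrac12,\ K_{135}(n)+\tfrac12,\ K_{432}(n)+\tfrac12\Big),\]
which are positive and add up to $1$. Each edge lies on exactly two paths. Dropping the index $n$, the normalised weights $w_i=W_i(n)/(n+2)$ are therefore
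\begin{equation}\label{eq:weights}
w_1=a+c,\quad w_2=a+d,\quad w_3=c+d,\quad w_4=b+d,\quad w_5=b+c.
\end{equation}
In particular, $w_1+w_4=w_2+w_5=1$.

\subsection{On the probability of reinforcing a geodesic}
The next lemma says that the probability of choosing a given geodesic exceeds its current frequency.

\begin{lemma}\label{lem:drift}
Under either rule, for all $n\ge0$,
\[\P(\gamma_{n+1}=45\mid\F_n)\ge b_n\Big(1+\frac{(c_n+d_n)^2}{4}\Big).\]
\end{lemma}

\begin{proof}
Suppose that the ant first enters $R$ through edge $4$, and ends its walk with edge $5$. The loop-erased rule then selects $45$ by definition. So does the uniform-geodesic rule, because edge $2$ has not been crossed. By the strong Markov property, this event has probability $q\,r_R$, where $q$ is the probability that the ant visits $R$ and first enters it through edge $4$, and $r_x$ is the probability that a walk started at $x$ ends with edge $5$.

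Set $s=w_1+w_2+w_3$, $t=w_3+w_1w_4$ and $D=t+w_2w_5$. In the event defining $q$, the ant either takes edge $4$ at once, or crosses edge $1$ twice and starts afresh. Thus $q=w_4+(w_1^2/s)\,q$. Since $s-w_1^2=w_2+t$, this gives
\[q=\frac{w_4s}{w_2+t}.\]
Next, substituting $r_N=w_1r_L+w_4r_R$ into the one-step equations at $L$ and $R$ gives
\[w_2r_L=t(r_R-r_L)=w_5(1-r_R),\qquad\text{whence}\qquad r_R=\frac{w_5(w_2+t)}{D}.\]
So $q\,r_R=s\,w_4w_5/D$. By~\eqref{eq:weights} and $a+b+c+d=1$, we have $s=2(1-b)$, $w_4w_5=b(1-a)+cd$, and
\[D=(c+d)+2ab+(a+b)(c+d)+2cd=2(1-a)(1-b)-c^2-d^2.\]
Therefore
\begin{equation}\label{eq:exact}
q\,r_R=b+\frac{b\,(c^2+d^2)+2(1-b)\,cd}{D}.
\end{equation}
The lemma follows, since $0<D\le2$ and $c^2+d^2\ge(c+d)^2/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:losange}}
Apply Lemma~\ref{lem:log} to $X_n=K_{45}(n)+\frac12=(n+2)b_n$, for which $p_n=\P(\gamma_{n+1}=45\mid\F_n)$. Since $\log(n+2)-\sum_{m=0}^{n-1}1/(m+2)$ converges, we get that
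\[\log b_n-\sum_{m=0}^{n-1}\frac1{m+2}\Big(\frac{p_m}{b_m}-1\Big)\]
converges almost surely to a finite limit. The terms of the sum are non-negative by Lemma~\ref{lem:drift}, and $\log b_n\le0$. Hence the sum is bounded, so it converges, and $\log b_n$ has a finite limit too. Using Lemma~\ref{lem:drift} once more, we conclude that, almost surely,
\begin{equation}\label{eq:summable}
b_n\to b_\infty>0
\qquad\text{and}\qquad
\sum_{m\ge0}\frac{(c_m+d_m)^2}{m+2}<\infty.
\end{equation}
By symmetry, $a_n\to a_\infty>0$ almost surely. Thus $c_n+d_n=1-a_n-b_n$ converges, and its limit is $0$ by~\eqref{eq:summable}. In view of~\eqref{eq:weights}, the theorem holds with $\chi=a_\infty=1-b_\infty\in(0,1)$. \qed

\begin{remark}
The proof in~\cite{KMS} relies on a bound $W_3(n)=\mathcal O(n^\alpha)$ with $\alpha<1$, and its authors suggested that this bound might fail for the loop-erased rule. It does fail. For that rule, \eqref{eq:exact} is exactly the probability of selecting $45$, and it lies between $b$ and $b+w_3^2/D$. The same holds for $12$, with $a$ in place of $b$. As $D\to2\chi(1-\chi)>0$, edge $3$ is reinforced with probability $w_3+\mathcal O(w_3^2)$, and Lemma~\ref{lem:log} gives $\log W_3(n)\sim\log n$.
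\end{remark}

\section{Proof of Proposition~\ref{prop:hex}}\label{sec:hex}
In this section only, we use the Aldous--Broder theorem \cite{Aldous,Broder} (see~\cite[Chapter~4]{LP}): \emph{for the random walk on a finite connected weighted graph, the edges through which the vertices other than the starting point are first entered form a spanning tree, and each spanning tree is obtained with probability proportional to its weight, that is, to the product of the weights of its edges.} If we let the ant continue after it hits $F$, then the loop-erased rule selects the path from $N$ to $F$ in this tree.

Let $x_1,x_2,x_3$ be the successive values of $W_f(n)/n$ along $Nu_1u_2F$, let $y_1,y_2,y_3$ be those along $Nv_1v_2F$, and let $\varepsilon=W_e(n)/n$. Write $Z$ for the total weight of the spanning trees, computed with these normalised weights. The paths that contain $e$ are $Nu_1v_1v_2F$ and $Nv_1u_1u_2F$. Each of them misses one vertex, of degree two, and so extends to a spanning tree in two ways. Hence
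\[\frac{\P(e\in\gamma_{n+1}\mid\F_n)}{\varepsilon}
=\frac{x_1y_2y_3(x_2+x_3)+y_1x_2x_3(y_2+y_3)}{Z}.\]

Consider the event that the normalised weights converge to a vector with support $E\setminus\{e\}$. On this event, the two paths containing $e$ are selected $o(n)$ times. By~\eqref{eq:counts}, the $x_i$ then have a common limit $x>0$, the $y_i$ have a common limit $y>0$, and $x+y=1$. The spanning trees that avoid $e$ are obtained by deleting one edge of the hexagon, so $Z\to3x^2y^3+3x^3y^2=3x^2y^2$. The numerator above tends to $4x^2y^2$, and thus
\[\frac{\P(e\in\gamma_{n+1}\mid\F_n)}{W_e(n)}\sim\frac4{3n}.\]
By Lemma~\ref{lem:log}, $\log W_e(n)\sim\frac43\log n$ almost surely on this event. Since $W_e(n)\le n+1$, the event has probability zero. \qed

\end{document}
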